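\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\im}{\operatorname{Im}}

\title[A Gershgorin approach to resonances]{A Gershgorin approach to the
resonances of a perturbed doubling map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37C30, 47A10; Secondary: 15A42.}
\keywords{Ruelle--Pollicott resonances; transfer operators; Gershgorin disks;
Bessel functions; uniformly expanding maps.}

\begin{document}

\begin{abstract}
Blumenthal, Nisoli and Taylor-Crush enclosed the Ruelle--Pollicott resonances
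of a perturbed doubling map in four explicit disks, by a computer-assisted
study of the pseudospectrum of a $257\times257$ matrix. We prove their theorem,
with the same disks and multiplicities, by an argument that can be checked by
hand. After a rank-two change of basis, Gershgorin's argument applies directly
to the infinite Fourier matrix of the transfer operator. Five rows are
estimated from a printed table of Bessel functions, and all others from the
exponential series. We also give a short proof of their general enclosure
theorem, after correcting a hypothesis in its statement about multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an analytic expanding map of the unit circle $S^1\subset\C$. Its
\emph{transfer operator} $\Lc_T$ is determined by
\[
\int(\Lc_Tf)\,g=\int f\cdot(g\circ T)\,,\qquad f\in L^1,\ g\in L^\infty,
\]
where integrals are taken against normalized Lebesgue measure. For $\alpha>0$,
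let $\Ac_\alpha$ be the Banach space of functions $f=\sum_{j\in\Z}f_jz^j$ with
$\sum_je^{2\pi\alpha|j|}|f_j|<\infty$. For suitable $\alpha$ the operator
$\Lc_T$ is compact on $\Ac_\alpha$. Its nonzero eigenvalues, the
\emph{Ruelle--Pollicott resonances}, are the rates that appear in the
asymptotic expansion of correlations. They are rarely known in closed form.

Throughout this paper,
\[
T(z)=iz^2\exp\big[c\,(z-z^{-1})\big]\,,\qquad
c=\frac12-\frac{23\pi}{256}=0.217747535\ldots
\]
Write $B_r(p)$ for the open disk of radius $r$ about $p$, and put
\[
F_0=B_{0.21}(0),\quad F_1=B_{0.1}(1),\quad
F_2=B_{0.001}(p_2),\quad F_3=B_{0.001}(p_3),
\]
\begin{align*}
p_2&=-0.052863658851127746+0.2062498438069236\,i\,,\\
p_3&=-0.05286365885120539-0.20624984380695763\,i\,.
\end{align*}
The following result is due to Blumenthal, Nisoli and Taylor-Crush
\cite[Theorems 1.1 and 4.8]{BNT}.

\begin{theorem}\label{thm:main}
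Let $4\le e^{2\pi\alpha}\le8$. Then $\Lc_T$ is compact on $\Ac_\alpha$, and
\begin{itemize}
\item[(a)] $\sigma(\Lc_T)\subset F_0\cup F_1\cup F_2\cup F_3$;
\item[(b)] each of $F_1,F_2,F_3$ contains exactly one eigenvalue, counted with
algebraic multiplicity.
\end{itemize}
\end{theorem}

The range of $\alpha$ contains the range $0.22211055\le\alpha<0.312891$ used in
\cite{BNT}. The proof given there encloses a $257\times257$ Galerkin matrix by
a validated Fourier transform on $2^{20}$ points. It then validates a Schur
decomposition, and certifies singular values along four circles on which the
resolvent bounds reach $4\cdot10^9$. A two-norm perturbation argument and the
Keller--Liverani theorem carry the result back to $\Lc_T$.

Our proof uses none of these steps and no result of \cite{BNT}. It does contain
arithmetic, all of which is displayed. Its numerical input is forty values of
Bessel functions, each obtained from at most seven terms of a power series.

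\subsection{Deflation and Gershgorin's argument}

The eigenvector belonging to the resonance in $F_2$ is concentrated on the
first few positive Fourier modes. We write down a five-term approximation $v$
to it, and replace the modes $\pm1$ of the basis by $v$ and its complex
conjugate. In the new basis the columns $\pm1$ of the matrix are nearly zero
off the diagonal. We can therefore give all other coordinates very small
weights, and this shrinks the Gershgorin disks of the rows $\pm1$ until they
fit inside $F_2$ and $F_3$. The disks of all remaining rows lie in $F_0$. The
operator is never truncated.

\subsection{Discussion of prior work}

\subsubsection{Spectral approximation of transfer operators}
The map, the disks and the statement of Theorem \ref{thm:main} come from
\cite{BNT}, which relies on \cite{KL} to count eigenvalues. Nisoli \cite{N}
develops a related certification scheme. For compact operators he counts
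eigenvalues along a norm-continuous path, as we do, but his scheme also needs
validated resolvent bounds on contours. Faure and Roy \cite{FR} studied the
Fourier matrix of an analytic expanding map with exponential weights. They
expressed its entries by Bessel functions for a sinusoidal perturbation of the
doubling map, and formula \eqref{eq:matrix} below is theirs up to a rotation.

\subsubsection{Gershgorin enclosures}
The linear algebra we use is classical: Gershgorin's argument \cite{V},
Wielandt's deflation by an eigenvector, and Wilkinson's shrinking of an
isolated disk by diagonal scaling \cite{W}. See \cite{STZ} for refinements.
Gershgorin's theorem has been applied to approximately diagonalized infinite
matrices in computer-assisted proofs for differential equations \cite{C,BCZ}.
The contribution of this paper is a choice of basis and weights for which these
tools prove Theorem \ref{thm:main} by hand.

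\subsection{Plan for the paper}
Section \ref{sec:general} gives the enclosure criterion, and Section
\ref{sec:analytic} computes the matrix of $\Lc_T$. Section \ref{sec:results}
proves Theorem \ref{thm:main}, using estimates for five rows that are verified
in Section \ref{sec:validation}. Section \ref{sec:outlook} is not needed for
Theorem \ref{thm:main}. It treats the general theorem
\cite[Theorem 2.8]{BNT}: we give a short proof of its spectral inclusion, show
that its multiplicity statement is false as written, and prove a corrected
version.

\section{General method for spectral enclosure}\label{sec:general}

\subsection*{Notation and setup}
The \emph{multiplicity} of an operator in an open set $D$, whose boundary
avoids the spectrum, is the rank of the Riesz projection for the part of the
spectrum in $D$. Indices in this section run over $\Z\setminus\{0\}$. Fix
weights $\omega_j=\omega_{-j}>0$ with $\omega_1=1$, and let
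$\ell^\infty_\omega$ be the space of sequences with
$\|x\|=\sup_j|x_j|/\omega_j<\infty$.

\begin{proposition}\label{prop:gersh}
Let $G$ be a compact operator on $\ell^\infty_\omega$, given by a matrix with
$G_{-k,-j}=\overline{G_{kj}}$. Put $a=G_{11}$. Suppose that $b,d,q>0$ satisfy
$b+d<\im a$ and
\[
|G_{1,-1}|\le d\,,\qquad
\sum_{|j|\ge2}|G_{1j}|\,\omega_j\le b\,,\qquad
\sum_j|G_{kj}|\,\omega_j\le q\,\omega_k\quad(k\ge2).
\]
Let $\epsilon=b+d(b+d)/\im a$. Then $\sigma(G)$ lies in the union of the closed
disks $\overline{B_q(0)}$, $\overline{B_\epsilon(a)}$,
$\overline{B_\epsilon(\bar a)}$. If these are disjoint, each of the last two
contains exactly one eigenvalue, counted with algebraic multiplicity.
\end{proposition}

Eigenvalues will be counted with the following standard fact.

\begin{lemma}\label{lem:count}
Let $(A_t)_{0\le t\le1}$ be a norm-continuous path of bounded operators. Let
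$D_0,\dots,D_m$ be disjoint open sets whose union contains every $\sigma(A_t)$.
Then the multiplicity of $A_t$ in each $D_j$ is independent of $t$.
\end{lemma}

\subsubsection*{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:count}]
The set $K=\bigcup_t\sigma(A_t)$ is compact, hence so is $K\cap D_j$. One
contour in $D_j$ around $K\cap D_j$ therefore defines the Riesz projection for
all $t$, and this projection is norm-continuous in $t$. Projections at distance
less than $1$ have equal rank.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gersh}]
Let $G_t$, $0\le t\le1$, be obtained by multiplying every entry of $G$ other
than $G_{11}$ and $G_{-1,-1}$ by $t$. Each $G_t$ is compact and satisfies the
hypotheses. Let $z\in\sigma(G_t)$ with $|z|>q$. By symmetry we may assume
$\im z\ge0$. Choose $x$ with $G_tx=zx$ and $\|x\|=1$.

The rows $|k|\ge2$ give $|x_k|/\omega_k\le q/|z|<1$, so
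$\max(|x_1|,|x_{-1}|)=1$. Row $-1$ gives $|z-\bar a|\,|x_{-1}|\le b+d$, so
$|x_{-1}|\le(b+d)/\im a<1$. Hence $|x_1|=1$, and row $1$ gives
\[
|z-a|\le b+d\,|x_{-1}|\le\epsilon\,.
\]
This proves the inclusion for every $G_t$. The operator $G_0$ is diagonal with
nonzero entries $a$ and $\bar a$. Lemma \ref{lem:count}, applied to slightly
larger open disks, completes the proof.
\end{proof}

\section{Analytic framework}\label{sec:analytic}

\subsection{Preliminaries}
We use these classical properties of Bessel functions
\cite[\S\S10.2, 10.4, 10.9, 10.14]{DLMF}. For $n\in\Z$ and $x\ge0$,
\begin{gather}
J_n(2x)=\frac1{2\pi}\int_0^{2\pi}e^{2ix\sin\theta-in\theta}\,d\theta\,,\qquad
|J_n(2x)|\le\min\Big\{1,\frac{x^{|n|}}{|n|!}\Big\}\,,\label{eq:bessel}\\
J_n(2x)=(-1)^nJ_{-n}(2x)=\sum_{m\ge0}\frac{(-1)^mx^{n+2m}}{m!\,(n+m)!}
\qquad(n\ge0).\label{eq:series}
\end{gather}

\subsection{The matrix of the transfer operator}
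Identify a function $f=\sum_jx_j(-z)^j$ with the sequence $x=(x_j)$. For
$z=-e^{i\theta}$ we have $-T(z)=-i\,e^{2i\theta-2ic\sin\theta}$. Thus the
matrix of $\Lc_T$ has entries $L_{kj}=\int(-z)^j(-T)^{-k}$, and
\begin{equation}\label{eq:matrix}
L_{kj}=i^kJ_{2k-j}(2kc)\quad(k\ge1)\,,\qquad
L_{-k,-j}=\overline{L_{kj}}\,,\qquad L_{0j}=\delta_{0j}\,.
\end{equation}
Since $\Lc_T$ is bounded on $L^1$, it acts by this matrix on every absolutely
convergent Fourier series. Summing the bound in \eqref{eq:bessel} over $n=2k-j$
gives, for $k\ge1$ and $R>0$,
\begin{equation}\label{eq:row}
\sum_{j\in\Z}|L_{kj}|\,R^{k-j}\le
\Big(\frac{e^{cR}}R\Big)^k+\Big(\frac{e^{c/R}}R\Big)^k.
\end{equation}
Let $X_R$ be the Banach space with norm $\sup_{j\in\Z}R^{|j|}|x_j|$.

\begin{lemma}\label{lem:spaces}
For $R=e^{2\pi\alpha}\in[4,8]$, the operator $\Lc_T$ is compact on $X_R$ and on
$\Ac_\alpha$. Its nonzero eigenvalues and their algebraic multiplicities are
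the same on all these spaces.
\end{lemma}

\begin{proof}
The convex function $e^{cR}/R$ is less than $3/4$ at $R=4$ and at $R=8$. So for
$4\le R\le8$ the right side of \eqref{eq:row} is at most $2(3/4)^k$. As
$R^{-|j|}\le R^{-j}$, it follows that $\Lc_T:X_R\to X_{4R/3}$ is bounded. The
inclusions $X_{4R/3}\subset\Ac_\alpha\subset X_R$ are bounded, and the first is
a norm limit of finite-rank maps. This proves compactness.

On any of the spaces, $\Lc_T$ maps the generalized eigenspace of a nonzero
eigenvalue onto itself. That eigenspace therefore lies in
$\Lc_T^4X_4\subset X_{32/3}$, which is contained in all of the spaces.
\end{proof}

\section{Results for the perturbed doubling map}\label{sec:results}

From now on, indices run over $\Z\setminus\{0\}$, and $L$ denotes the
restriction of $\Lc_T$ to the invariant hyperplane $\{x_0=0\}$ of $X_5$. This
hyperplane is $\ell^\infty_\omega$, with an equivalent norm, for the weights
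$\omega_1=1$, $\omega_{-j}=\omega_j$,
\[
(\omega_2,\omega_3,\omega_4,\omega_5)=10^{-6}\,(920,\,190,\,40,\,18)\,,\qquad
\omega_j=7\cdot10^{-6}\cdot5^{6-j}\quad(j\ge6).
\]

\subsection{The change of basis}
Define $v$ by
\begin{gather*}
v_1=1\,,\qquad v_2=-0.00754+0.05535\,i\,,\qquad v_3=-0.0037-0.00056\,i\,,\\
v_4=0.00004-0.00027\,i\,,\qquad v_5=0.00002\,,
\end{gather*}
and $v_j=0$ otherwise. Put $v^*_j=\overline{v_{-j}}$. The vector $v$ is a
rounded eigenvector of the block $1\le k,j\le5$ of $L$, but the proof does not
use this. We record that
\begin{equation}\label{eq:v}
|v_2|<0.0559\,,\qquad|v_3|<0.00375\,,\qquad|v_4|<0.00028\,,\qquad
\sum_{j\ge2}|v_j|<0.06\,.
\end{equation}

With $e_j$ the coordinate vectors, let
$Nx=x_1(v-e_1)+x_{-1}(v^*-e_{-1})$. Then $N^2=0$, so
\[
G=(I-N)\,L\,(I+N)
\]
is similar to $L$. It satisfies $G_{-k,-j}=\overline{G_{kj}}$. Explicitly,
$G_{11}=(Lv)_1$, $G_{1,-1}=(Lv^*)_1$, and $G_{1j}=L_{1j}$ for $|j|\ge2$. For
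$k\ge2$ and $|j|\ge2$,
\begin{equation}\label{eq:G}
\begin{gathered}
G_{k1}=(Lv)_k-v_k(Lv)_1\,,\qquad G_{k,-1}=(Lv^*)_k-v_k(Lv^*)_1\,,\\
G_{kj}=L_{kj}-v_kL_{1j}\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:head}
The number $a=G_{11}$ satisfies $|a-p_2|<24\cdot10^{-6}$. Moreover,
\begin{gather*}
|G_{1,-1}|\le0.0018\,,\qquad
\sum_{|j|\ge2}|G_{1j}|\,\omega_j\le922\cdot10^{-6},\\
\sum_j|G_{kj}|\,\omega_j\le0.208\,\omega_k\qquad(2\le k\le5).
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:tail}
For $k\ge6$ we have $\sum_j|G_{kj}|\,\omega_j\le0.208\,\omega_k$.
\end{lemma}

Lemma \ref{lem:tail} is proved in Section \ref{subsec:tail}, and Lemma
\ref{lem:head} in Section \ref{sec:validation}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:spaces} we may work on $X_5$. Apply Proposition
\ref{prop:gersh} with $b=922\cdot10^{-6}$, $d=0.0018$ and $q=0.208$. Since
$\im a>0.2$,
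\[
\epsilon\le0.000922+\frac{0.0018\cdot0.002722}{0.2}<0.00095\,.
\]
Both $|a-p_2|$ and $|\bar a-p_3|$ are less than $0.000025$. So the three closed
disks of the proposition lie in $F_0$, $F_2$ and $F_3$ respectively. The disks
$F_0,\dots,F_3$ are pairwise disjoint, as $|p_2|,|p_3|>0.212$. Hence
$\sigma(L)\subset F_0\cup F_2\cup F_3$, with multiplicity one in each of $F_2$
and $F_3$. Finally, $\Lc_T$ acts as the identity on the one-dimensional
quotient of $X_5$ by $\{x_0=0\}$. This adds the simple eigenvalue $1\in F_1$.
\end{proof}

\subsection{The rows $k\ge6$}\label{subsec:tail}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Here $v_k=0$. For $|j|\ge2$ we have
$\omega_j\le7\cdot10^{-6}\cdot5^{6-j}=\omega_k5^{k-j}$. So \eqref{eq:row} with
$R=5$ gives
\[
\sum_{|j|\ge2}|G_{kj}|\,\omega_j\le(0.6^k+0.21^k)\,\omega_k\le0.047\,\omega_k\,.
\]
For the columns $\pm1$, put $u_k=(kc)^{2k}/(2k)!$. Then $u_6<5.2\cdot10^{-8}$,
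and
\[
\frac{u_{k+1}}{u_k}=c^2\Big(1+\frac1k\Big)^{2k}\frac{k+1}{2(2k+1)}
<\frac{c^2e^2}2<\frac15\,.
\]
For every integer $j\le2k$ we have $(2k)!/(2k-j)!\le(2k)^j$, so
$|L_{kj}|\le u_k(2/c)^j$ by \eqref{eq:bessel}. Using $2/c<9.2$ and
\eqref{eq:v},
\begin{align*}
|G_{k1}|+|G_{k,-1}|
&\le u_k\sum_{j=1}^5|v_j|\big((2/c)^j+(c/2)^j\big)\\
&\le u_k\,(9.2+4.8+3+2.1+1.4+0.2)\\
&\le21\cdot5.2\cdot10^{-8}\cdot5^{6-k}=0.156\,\omega_k\,.
\end{align*}
The two bounds add up to $0.203\,\omega_k$.
\end{proof}

\section{Validation of the first five rows}\label{sec:validation}

This section proves Lemma \ref{lem:head}. Throughout, $1\le k\le5$.

\subsection{The entries of $L$}
Table \ref{tab:J} lists the values we need. For each of them the series
\eqref{eq:series} alternates with decreasing terms, and its first seven terms
give an error below $10^{-9}$. For the other columns, \eqref{eq:bessel} gives
\begin{equation}\label{eq:far}
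|L_{kj}|\le1\quad(j\ge7)\,,\qquad
|L_{kj}|\le\frac{(kc)^{2k+3}}{(2k+3)!}<5\cdot10^{-6}\quad(j\le-3).
\end{equation}

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|rrrrrrrr}
$k\backslash j$&$-2$&$-1$&$1$&$2$&$3$&$4$&$5$&$6$\\\hline
1&93&1700.41&212626.03&953145&$-212626$&23335&$-1700$&93\\
2&9&126.47&13125.27&88973&395483&819149&$-395483$&88973\\
3&1&9.55&922.88&6962&41709&184587&523432&616696\\
4&0&0.74&68.59&544&3677&20563&90759&292044\\
5&0&0.06&5.26&43&310&1949&10432&45961
\end{tabular}
\medskip
\caption{The numbers $10^6\,i^{-k}L_{kj}=10^6J_{2k-j}(2kc)$, rounded to the
nearest unit in the last digit shown.}\label{tab:J}
\end{table}

\subsection{The columns $\pm1$ of $G$}
Multiplying the rows of Table \ref{tab:J} by $i^kv$ and $i^kv^*$, and using
\eqref{eq:G}, we obtain the following values in units of $10^{-6}$.
\begin{center}\small
\setlength{\tabcolsep}{4pt}
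\begin{tabular}{c|rr|rr}
$k$&$(Lv)_k$&$(Lv^*)_k$&$G_{k1}$&$G_{k,-1}$\\\hline
1&$-52869.35+206226.93i$&$5.15+1699.71i$&$(Lv)_1$&$(Lv^*)_1$\\
2&$-11015.98-4482.01i$&$-126.40+0.50i$&$0.04-0.75i$&$-32.28+13.03i$\\
3&$312.15-733.92i$&$-0.06-9.54i$&$1.05-0.48i$&$-0.99-3.25i$\\
4&$53.52+22.50i$&$0.74$&$-0.05-0.02i$&$0.28-0.07i$\\
5&$-1.68+4.08i$&$0.06i$&$-0.62-0.05i$&$0.03i$
\end{tabular}
\end{center}
Each entry is within $0.1$ of the true value. Indeed, by \eqref{eq:v} the
rounding in Table \ref{tab:J} changes $(Lv)_k$ and $(Lv^*)_k$ by at most
$0.005+0.5\cdot0.06$. The omitted columns $j\le-3$ contribute at most
$5\cdot0.0041$, by \eqref{eq:far}. Formula \eqref{eq:G} multiplies these errors
by at most $1.06$, and the final rounding adds less than $0.01$.

The first row shows that $10^6(a-p_2)$ is within $0.2$ of $-5.7-22.9i$, and
that $|G_{1,-1}|\le0.0018$. This gives the first two claims of Lemma
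\ref{lem:head}. The other rows give
\begin{equation}\label{eq:res}
10^6\big(|G_{k1}|+|G_{k,-1}|\big)\le36,\ \ 4.8,\ \ 0.6,\ \ 0.9
\qquad\text{for }k=2,3,4,5.
\end{equation}

\subsection{The row sums}
The columns $j\ge7$ have total weight $1.75\cdot10^{-6}$. The columns $j\le-2$
have total weight below $0.0012$, and in them $|L_{kj}|<10^{-4}$. By
\eqref{eq:v}, \eqref{eq:G} and \eqref{eq:far},
\begin{equation}\label{eq:rest}
10^6\sum_{j\le-2\text{ or }j\ge7}|G_{kj}|\,\omega_j\le1.06\,(1.75+0.12)<2\,.
\end{equation}

It remains to treat the columns $2\le j\le6$. Three entries benefit from
cancellation in \eqref{eq:G}. In units of $10^{-6}$, with errors below $2$,
they are
\[
G_{22}\approx-36216+7187i\,,\qquad G_{32}\approx-534-3435i\,,\qquad
G_{42}\approx287-38i\,.
\]
For the others we use $G_{1j}=L_{1j}$ and
$|G_{kj}|\le|L_{kj}|+|v_k||L_{1j}|$. This gives the upper bounds for $|G_{kj}|$
in the middle of the following table.
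\begin{center}\small
\begin{tabular}{c|ccccc|cc}
$j$&2&3&4&5&6&&\\
$10^6\omega_j$&920&190&40&18&7&total&required\\\hline
$k=1$&0.954&0.213&0.024&0.002&0.001&921.2&922\\
$k=2$&0.037&0.408&0.821&0.396&0.089&190.2&191.36\\
$k=3$&0.0035&0.043&0.185&0.524&0.617&39.4&39.52\\
$k=4$&0.0003&0.0038&0.021&0.091&0.293&8.2&8.32\\
$k=5$&0.0001&0.0004&0.002&0.011&0.046&3.7&3.744
\end{tabular}
\end{center}
The total is the sum of the five bounds weighted by $10^6\omega_j$, plus $2$
from \eqref{eq:rest}, plus the bound \eqref{eq:res} when $k\ge2$, rounded up.
For example, row $2$ reads
\[
34.04+77.52+32.84+7.128+0.623+2+36<190.2\,.
\]
The last column is $10^6$ times the bound claimed in Lemma \ref{lem:head}, and
every total is smaller. This proves Lemma \ref{lem:head}, and completes the
proof of Theorem \ref{thm:main}.\qed

\section{Comparisons and outlook}\label{sec:outlook}

\subsection{The general pseudospectral theorem}
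Let $\Bc_s\subset\Bc_w$ be Banach spaces with $|\cdot|_w\le|\cdot|_s$. Let
$A,\tilde A$ be bounded on $\Bc_s$, with $\tilde A$ also bounded on $\Bc_w$.
Put $\Delta=\|A-\tilde A\|_{\Bc_s\to\Bc_w}$ and $A_t=\tilde A+t(A-\tilde A)$.
Given positive constants $C_1,C_2,\beta,M$, consider the
Doeblin--Fortet--Lasota--Yorke inequality
\begin{equation}\label{eq:DFLY}
|B^nf|_s\le C_1\beta^n|f|_s+C_2M^n|f|_w\qquad(f\in\Bc_s).
\end{equation}
Fix $\mu>0$ and a nonempty set $\Nc$ of integers $n\ge1$ with
$\mu^n>C_1\beta^n$. Let
\[
r_n=\frac{C_2M^n}{\mu^n-C_1\beta^n}\,,\qquad r=\inf_{n\in\Nc}r_n\,.
\]

\begin{theorem}\label{thm:general}
Let $\delta>0$ with $\delta\ge r\Delta$. Let $D_0=B_\mu(0),D_1,\dots,D_m$ be
Jordan domains with disjoint closures. Suppose that for all
$z\notin\bigcup_jD_j$, the operator $z-\tilde A$ is invertible on $\Bc_w$ and
$|(z-\tilde A)^{-1}|_w<1/\delta$.
\begin{itemize}
\item[(a)] If $A$ satisfies \eqref{eq:DFLY} for $n\in\Nc$, then its spectrum on
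$\Bc_s$ lies in $\bigcup_jD_j$.
\item[(b)] If every $A_t$, $0\le t\le1$, satisfies \eqref{eq:DFLY} for
$n\in\Nc$, then $A$ and $\tilde A$, acting on $\Bc_s$, have the same
multiplicity in each $D_j$.
\end{itemize}
\end{theorem}

Part (a) is the inclusion in \cite[Theorem 2.8]{BNT}. That theorem also asserts
the conclusion of (b) when only $A$ and $\tilde A$ satisfy \eqref{eq:DFLY}, and
its proof takes the inequality to pass to $A_t$. This is correct for $n=1$, by
convexity. For larger $n$ it can fail, and so can the conclusion (Example
\ref{ex:counter}).

The proof below combines the Householder estimate of \cite{BNT} with the
passage from weak to strong bounds used in \cite{KL,N}. It needs neither a
compact embedding nor a spectral stability theorem.

\begin{proof}
Suppose $A_t$ satisfies \eqref{eq:DFLY} for $n\in\Nc$. Fix $z$ in
$\Omega=\C\setminus\bigcup_jD_j$ and put $\kappa=|(z-\tilde A)^{-1}|_w$. As
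$\kappa r\Delta<1$, there is $n\in\Nc$ with $\kappa r_n\Delta<1$. Let
$f\in\Bc_s$ and $g=(z-A_t)f$. The identities
\[
(z-\tilde A)f=g+t(A-\tilde A)f\,,\qquad
z^nf=A_t^nf+\sum_{l=0}^{n-1}z^{n-1-l}A_t^l\,g
\]
give, since $|z|\ge\mu$,
\[
|f|_w\le\kappa|g|_s+\kappa\Delta|f|_s\,,\qquad|f|_s\le r_n|f|_w+C|g|_s\,,
\]
with $C$ independent of $f$. Hence
$(1-\kappa r_n\Delta)|f|_s\le(\kappa r_n+C)|g|_s$, and $z$ is not an
approximate eigenvalue of $A_t$ on $\Bc_s$.

Boundary points of the spectrum are approximate eigenvalues. So the connected
unbounded set $\Omega$ misses the boundary of $\sigma(A_t)$, and therefore
misses $\sigma(A_t)$. Taking $t=1$ proves (a). The path $A_t$ is
norm-continuous on $\Bc_s$, so (b) follows from Lemma \ref{lem:count}.
\end{proof}

\begin{example}\label{ex:counter}
On $\C^2$ let $|x|_w=|x_1|+|x_2|$ and $|x|_s=|x_1|+20000|x_2|$, and take
\[
\tilde A=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
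A=\begin{pmatrix}1&-100\\0.01&-1\end{pmatrix}.
\]
Then $\Delta=0.01$, $|A|_s=201$, $A^2=0$ and $|\tilde A^nx|_s\le|x|_w$ for
$n\ge1$. Both matrices thus satisfy \eqref{eq:DFLY} for all $n$, with
$C_1=10^8$, $\beta=10^{-5}$ and $C_2=M=1$. For $\mu=1/2$ and
$\Nc=\{2,3,\dots\}$ we have $r\le r_2<5$, so we may take $\delta=0.05$. The
resolvent hypothesis holds with $D_0=B_{1/2}(0)$ and $D_1=B_{1/4}(1)$. Yet
$\tilde A$ has an eigenvalue in $D_1$, and $A$ has none.
\end{example}

\begin{remark}
The applications in \cite{BNT} are not affected. They go through
\cite[Proposition 3.14]{BNT}, where $\Bc_s=\Ac_\alpha$, $\Bc_w=\Ac_0$, and both
operators have norm at most some $C$ from $\Ac_\eta$ to $\Ac_\alpha$, with
$0<\eta<\alpha$. Put $\theta=\eta/\alpha$ and $r=(C/\mu)^{1/(1-\theta)}$. By
the inequalities of H\"older and Young, either operator $B$ satisfies
\[
|Bf|_s\le C|f|_s^\theta|f|_w^{1-\theta}
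\le\theta\mu|f|_s+(1-\theta)\mu r|f|_w\,.
\]
This is \eqref{eq:DFLY} for $n=1$, with $r_1=r$. So that proposition is the
case $\Nc=\{1\}$ of Theorem \ref{thm:general}, with the same constant. One-step
inequalities derived from a gain of analyticity are also used in \cite{LNG}.
\end{remark}

\subsection{Scope of the method}
The proof of Theorem \ref{thm:main} is short because the matrix entries are
explicit and the leading eigenvectors decay quickly. For resonances closer to
$0$, or for maps with weaker expansion, one should expect to need more modes
and more deflated vectors, and hence a computer. The pseudospectral method of
\cite{BNT,N} is designed for that wider setting.

\begin{thebibliography}{DLMF}

\bibitem[BCZ]{BCZ} M.~Breden, M.~Cadiot and A.~Zurek,
\emph{Constructive existence proofs and stability of stationary solutions to
parabolic PDEs using Gegenbauer polynomials}, arXiv:2603.27198 (2026).

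\bibitem[BNT]{BNT} A.~Blumenthal, I.~Nisoli and T.~Taylor-Crush,
\emph{A pseudospectral approach to rigorous numerical estimation of resonances
of transfer operators}, arXiv:2507.09021 (2025), to appear in Found. Comput.
Math.

\bibitem[C]{C} M.~Cadiot,
\emph{Stability analysis for localized solutions in PDEs and nonlocal equations
on $\mathbb{R}^m$}, arXiv:2505.03091 (2025).

\bibitem[DLMF]{DLMF} F.~W.~J.~Olver et al. (eds.),
\emph{NIST Handbook of Mathematical Functions}, Cambridge University Press,
2010.

\bibitem[FR]{FR} F.~Faure and N.~Roy,
\emph{Ruelle--Pollicott resonances for real analytic hyperbolic maps},
Nonlinearity \textbf{19} (2006), 1233--1252.

\bibitem[KL]{KL} G.~Keller and C.~Liverani,
\emph{Stability of the spectrum for transfer operators},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{28} (1999), 141--152.

\bibitem[LNG]{LNG} J.~L\'irio, I.~Nisoli and S.~Galatolo,
\emph{High-accuracy certified computation of diffusion coefficients for
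deterministic and random dynamical systems}, arXiv:2612.09220 (2026).

\bibitem[N]{N} I.~Nisoli,
\emph{Certified spectral approximation of transfer operators and the Gauss
map}, arXiv:2602.19435 (2026).

\bibitem[STZ]{STZ} \L.~Struski, J.~Tabor and P.~Zgliczy\'nski,
\emph{On rigorous estimates of eigenspaces and eigenvalues of a matrix},
arXiv:1410.5781 (2014).

\bibitem[V]{V} R.~S.~Varga,
\emph{Ger\v{s}gorin and His Circles}, Springer, 2004.

\bibitem[W]{W} J.~H.~Wilkinson,
\emph{The Algebraic Eigenvalue Problem}, Clarendon Press, 1965.

\end{thebibliography}

\end{document}
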